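\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Gp}{\mathsf{Gp}}
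\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}

\begin{document}

\title{Split extension cores beyond the semi-abelian context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourn, Cigoli, Gray and Van der Linden characterised algebraic logoi, among well-powered pointed protomodular categories with joins, by the existence of split extension cores. We extend their theorem to subtractive categories and, in a fibrewise form, to unital categories and to Mal'tsev categories without a zero object. We also remove exactness from the characterisation by action cores. We then show that algebraic coherence, normal cores and normalisers together do not suffice for the existence of split extension cores, and we solve the three open problems of their article: there is a fibrewise algebraically cartesian closed semi-abelian variety which is not algebraically coherent, topological groups do not form an algebraic logos, and the category of internal groups in a coherent category need not be algebraically coherent.
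\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to strengthen the characterisation of \emph{algebraic logoi} due to Bourn, Cigoli, Gray and Van der Linden~\cite{AL}, and to find its limits. An algebraic logos is a finitely complete category in which pulling back points preserves small jointly extremally epimorphic families. Asking this only of pairs gives the \emph{algebraically coherent} categories of~\cite{acc}. By Theorems~4.3 and~7.1 of~\cite{AL}, a well-powered pointed protomodular category with joins is an algebraic logos precisely when it has \emph{split extension cores}. If it is semi-abelian with sums, this is further equivalent to the existence of \emph{action cores}, and to a preservation property of the functors $B\flat(-)$.

\subsection{Weaker hypotheses.}
Our Theorem~\ref{main} contains these results and extends them in three directions. First, protomodularity may be weakened to \emph{subtractivity}; it then becomes a conclusion. Second, if cores are required in each fibre of the fibration of points, then the characterisation holds for \emph{unital} categories, and for regular \emph{Mal'tsev} categories under a condition on supports which every Mal'tsev quasi-variety satisfies. In the latter case no zero object is needed. Third, the characterisation by action cores holds without Barr exactness, where actions need no longer be equivalent to split extensions. Four examples show why the remaining algebraic hypotheses are there.

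\subsection{Weaker conditions.}
One may also try to weaken the equivalent conditions themselves. In a finitary variety it is enough to test pairs of arrows~\cite[Theorem~3.2]{AL}. In a locally $\lambda$-presentable category it is enough to test families of size less than~$\lambda$ (Proposition~\ref{threshold}), and Theorem~\ref{hierarchy} shows that this is optimal. For each cardinal $\kappa$ which is either $2$ or infinite and regular, it provides a semi-abelian variety, infinitary unless $\kappa=2$, in which preservation first fails at size $\kappa$. These varieties have normal cores and normalisers. The case $\kappa=2$ solves Open problem~7.4 of~\cite{AL}. The case $\kappa=\aleph_0$ shows that the consequences of split extension cores listed in~\cite[Theorem~7.5]{AL} do not, even taken together, imply their existence.

Related examples have appeared since~\cite{AL}. Cappelletti~\cite{Cap} showed that lattice-ordered groups are fibrewise algebraically cartesian closed, and that the abelian ones are algebraically coherent without being action accessible. Garc\'ia-Mart\'inez, Gray, Hoefnagel, Van der Linden and Vienne showed that Heyting semilattices have centralisers but are not algebraically coherent~\cite{HS}, whereas the equationally linear ones form an algebraic logos~\cite{EL}. The result of~\cite{HS} is the closest to our case $\kappa=2$ that we know of. It concerns centralisers in the variety itself rather than in all fibres, and that variety lacks normalisers.

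\subsection{Topological algebras and internal groups.}
Topological groups have representable actions~\cite{CC} and normalisers~\cite{CG}. Nevertheless they do not form an algebraic logos, which answers Open problem~8.4 of~\cite{AL}. In fact, the topological models of a semi-abelian variety form an algebraic logos only if the variety is abelian (Theorem~\ref{top}). Finally, Theorem~\ref{coherent} gives a negative answer to Open problem~9.9 of~\cite{AL}, on internal groups in a coherent category.

\subsection{Structure of the text.}
Section~\ref{S:functors} treats cores for a left exact functor. Sections~\ref{S:sub}, \ref{S:mal} and~\ref{S:act} deal in turn with protomodularity, pointedness and exactness, and Section~\ref{S:main} assembles the main theorem. Section~\ref{S:size} is about the size of the families to be tested, Section~\ref{S:top} about topological algebras, and Section~\ref{S:int} about internal groups.

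\section{Geometric functors and their cores}\label{S:functors}
All categories are finitely complete; see~\cite{BB} for the standard notions. For an arrow $g\colon X\to Y$ and a subobject $S\leq Y$, we write $g\in S$ when $g$ factors through~$S$. A \defn{cover} of $X$ is a small jointly extremally epimorphic family $(u_i\colon U_i\to X)_i$, so one for which no proper subobject of $X$ contains all $u_i$. Pulling back $S$ along $g$, we see that a cover satisfies
\begin{equation}\label{local}
g u_i\in S\text{ for all $i$}\quad\Longrightarrow\quad g\in S.
\end{equation}
A functor is \defn{geometric} when it preserves finite limits and covers. A category \defn{has joins} when each small family of subobjects of an object has a join; the members of the family then cover the join. It \defn{has images} when each arrow factors through a smallest subobject; the arrow then covers its image. Regular categories have images, and complete well-powered categories have images and joins.

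A \defn{point} over $B$ is a triple $(A,p,s)$ where $p\colon A\to B$ and $ps=1_B$. Points over $B$ form the \defn{fibre} $\Pt_B(\C)$, and $\C$ is an \defn{algebraic logos} when the change-of-base functor $f^*\colon\Pt_Y(\C)\to\Pt_X(\C)$ is geometric for each $f\colon X\to Y$. The subobjects of $(A,p,s)$, or \defn{subpoints}, are the subobjects of $A$ containing $s$. Hence the fibres inherit well-poweredness, joins and images from $\C$, and a non-empty family is a cover in $\Pt_B(\C)$ exactly when it is one in $\C$.

\begin{definition}
Let $F\colon\A\to\B$ be left exact. A \defn{core} of $S\leq F(A)$ is a subobject $C\leq A$ such that, for every arrow $g$ with codomain $A$,
\[
g\in C\quad\Longleftrightarrow\quad F(g)\in S.
\]
We say that $F$ \defn{has cores} when such a $C$ exists for all $A$ and $S$.
\end{definition}

A pointed category \defn{has split extension cores} when all kernel functors $\Ker\colon\Pt_B(\C)\to\C$ have cores. This agrees with the definition in~\cite{AL}, since the terminal liftings used there are monomorphisms~\cite[Lemma~4.2]{AL}. A more general concept is announced in that article, and the next lemma is the formal part of the proof of its Theorem~4.3.

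\begin{lemma}\label{formal}
A left exact functor $F\colon\A\to\B$ with cores is geometric. The converse holds when $\A$ is well-powered with joins and images.
\end{lemma}
\begin{proof}
Let $(u_i)_i$ cover $A$ and suppose that $F(u_i)\in S$ for all $i$. The core of $S$ contains all $u_i$, so it contains $1_A$. Hence $S=F(A)$.

Conversely, let $C$ be the join of all $U\leq A$ with $F(U)\leq S$. These $F(U)$ cover $F(C)$, so $F(C)\leq S$ by~\eqref{local}. Thus $g\in C$ implies $F(g)\in S$. Now suppose that $F(g)\in S$ and let $U$ be the image of $g$. Since $F(g)$ covers $F(U)$, we find $F(U)\leq S$, so that $g\in U\leq C$.
\end{proof}

\begin{remark}\label{fibres}
A point in $\Pt_X(\C)$ over an object $(Y,q,t)$ is the same as a point in $\C$ over $Y$, and its kernel is its pullback along $t$. So $\Pt_X(\C)$ has split extension cores if and only if $t^*$ has cores for every split monomorphism $t$ with domain $X$.
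\end{remark}

We shall also use the following fact.

\begin{proposition}[{\cite[3.13, 3.14]{AL}}]\label{kernels}
In a protomodular category, change-of-base functors reflect covers. If there is an initial object $0$ and change of base along each $0\to Y$ is geometric, then the category is an algebraic logos.\qed
\end{proposition}

\section{Subtractive categories, unital categories}\label{S:sub}
A pointed category is \defn{protomodular} when the kernel and the section of any point $(A,p,s)$ cover $A$. It is \defn{unital} when $\langle1,0\rangle$ and $\langle0,1\rangle$ cover any binary product. It is \defn{subtractive}~\cite{ZJ} when any reflexive relation containing $\langle1,0\rangle$ contains $\langle0,1\rangle$. A category is \defn{Mal'tsev} when its relations are difunctional. Protomodular categories are Mal'tsev, and pointed Mal'tsev categories are unital and subtractive.

Consider $R\leq X\times Y$, $x\colon Z\to X$ and $y\colon Z\to Y$ in a subtractive category. Applying the definition to $(x\times y)^{-1}(R)$ and to its opposite gives the rule
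\begin{equation}\label{subtract}
\text{if $\langle x,y\rangle\in R$, then}\quad\langle x,0\rangle\in R\iff\langle0,y\rangle\in R.
\end{equation}
Its first use is to supply the images needed in Lemma~\ref{formal}, without regularity.

\begin{lemma}\label{images}
A subtractive category with binary joins has images.
\end{lemma}
\begin{proof}
Given $g\colon X\to Y$, let $R\leq X\times Y$ be the join of the monomorphisms $\langle1,g\rangle$ and $\langle1,0\rangle$. Let $M\leq Y$ be its inverse image along $\langle0,1\rangle$. By~\eqref{subtract} we have $\langle0,g\rangle\in R$, so $g\in M$. If $g\in M'$, then $R\leq X\times M'$, whence $M\leq M'$.
\end{proof}

Cigoli, Gray and Van der Linden proved that an algebraically coherent pointed Mal'tsev category is protomodular~\cite{acc}. The next two propositions carry their idea over to subtractive and to unital categories.

\begin{proposition}\label{subtractive}
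A subtractive category with split extension cores is a protomodular algebraic logos.
\end{proposition}
\begin{proof}
Let $(A,p,s)$ be a point over $B$ with kernel $k$, and let $S\leq A$ contain $k$ and~$s$. The point $P=(A\times B,\pi_2,\langle s,1\rangle)$ has kernel $A$, so $S$ has a core $C\leq A\times B$. The morphisms of points
\[
\langle1,p\rangle\colon(A,p,s)\to P,\qquad s\times1\colon(B\times B,\pi_2,\langle1,1\rangle)\to P
\]
restrict to $k$ and $s$ on kernels, so both lie in $C$. Hence so does $\langle0,p\rangle=(s\times1)\langle0,p\rangle$, and~\eqref{subtract} gives $\langle1_A,0\rangle\in C$. Therefore $A=\Ker(C)\leq S$, which proves protomodularity. Now apply Lemma~\ref{formal} and Proposition~\ref{kernels}.
\end{proof}

\begin{proposition}\label{unital}
Let $\C$ be unital. If change of base along each diagonal $X\to X\times X$ preserves covering pairs, then $\C$ is a Mal'tsev category.
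\end{proposition}
\begin{proof}
Let $(P,p,s)$ and $(Q,q,t)$ be points over $X$. Then
\[
P\times X\xrightarrow{\ 1\times t\ }P\times Q\xleftarrow{\ s\times1\ }X\times Q
\]
are morphisms of points over $X\times X$. They form a cover, since $\langle1,0\rangle$ factors through the first and $\langle0,1\rangle$ through the second. Pulling back along the diagonal, we find that $\langle1,tp\rangle$ and $\langle sq,1\rangle$ cover $P\times_XQ$. So every fibre is unital. By a theorem of Bourn~\cite{B96}, this is equivalent to $\C$ being Mal'tsev.
\end{proof}

\section{Mal'tsev categories without a zero object}\label{S:mal}
An object $X$ of a regular category is \defn{well-supported} when $X\to1$ is a regular epimorphism. An initial object is \defn{strict} when every arrow into it is invertible. The following lemma is an unpointed version of the observation in~\cite{acc} that $X\times(-)$ preserves covering pairs in a unital category.

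\begin{lemma}\label{products}
If $X$ is a well-supported object of a regular Mal'tsev category, then change of base along any projection $X\times Y\to Y$ is geometric.
\end{lemma}
\begin{proof}
Let $(u_i)_i$ cover a point $(A,p,s)$ over $Y$. Let $\langle r_1,r_2\rangle\colon R\to X\times A$ be a subobject containing $1\times s$ and all $1\times u_i$. Every projection $X\times Z\to Z$ is a regular epimorphism, so the image of $r_2$ contains $s$ and all $u_i$. Hence $r_2$ is a regular epimorphism.

On $X\times R$ consider the arrows $x=\pi_1$, $x'=r_1\pi_2$ and $a=r_2\pi_2$. The relation $R$ contains $\langle x,spa\rangle$, $\langle x',spa\rangle$ and $\langle x',a\rangle$. By difunctionality it contains $\langle x,a\rangle=1\times r_2$, which is a regular epimorphism. Thus $R=X\times A$.
\end{proof}

\begin{proposition}\label{maltsev}
Let $X$ be well-supported or strict initial in a regular Mal'tsev category $\C$. If $\Pt_X(\C)$ has split extension cores, then $f^*$ is geometric for every $f\colon X\to Y$.
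\end{proposition}
\begin{proof}
If $X$ is strict initial, then $\Pt_X(\C)$ is trivial. Otherwise, write $f$ as the split monomorphism $\langle1,f\rangle$ followed by the projection $X\times Y\to Y$. Change of base along the former is geometric by Remark~\ref{fibres} and Lemma~\ref{formal}, and along the latter by Lemma~\ref{products}.
\end{proof}

\section{Action cores without exactness}\label{S:act}
Let $\C$ be pointed with binary sums. The kernel functor on $\Pt_B(\C)$ has the left adjoint $B+(-)$. The induced monad is written $B\flat(-)$, and its algebras are the \defn{$B$-actions}. A point $(A,p,s)$ with kernel $k\colon X\to A$ functorially determines an action on $X$, namely the restriction to kernels of $[s,k]\colon B+X\to A$. The category \defn{has action cores} when, for each action $(X,\xi)$, each $S\leq X$ contains a largest subaction.

\begin{proposition}\label{actions}
Let $\C$ be pointed with binary sums.
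\begin{enumerate}
\item If $\C$ has split extension cores, then each $B\flat(-)$ preserves covers.
\item If $\C$ is well-powered with joins and each $B\flat(-)$ preserves covers, then $\C$ has action cores.
\item If $\C$ is homological and has action cores, then it has split extension cores.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Left adjoints preserve covers, and so do the kernel functors by Lemma~\ref{formal}.

(2) Let $y\colon Y\to X$ be the join in $\C$ of all subactions $Y_i$ contained in $S$. The $B\flat Y_i$ cover $B\flat Y$, so $\xi\circ(B\flat y)\in Y$ by~\eqref{local}. Hence $Y$ is the largest subaction in~$S$.

(3) Let $(A,p,s)$ have kernel $X$, and let $Y$ be the action core of $S\leq X$. Let $C$ be the image of the morphism of points $B+Y\to A$. By regularity the kernel functor preserves images. So $\Ker(C)$ is the image of $B\flat Y\to X$, and $\Ker(C)\leq Y\leq S$.

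Now let $g$ be a morphism of points into $A$ with $\Ker(g)\in S$, and let $U$ be its image. Then $\Ker(U)$ is a subaction contained in $S$, hence in $Y$. So $C$ contains both $\Ker(U)$ and $s$. By protomodularity these cover $U$, whence $g\in U\leq C$.
\end{proof}

\section{Equivalent conditions; the role of the hypotheses}\label{S:main}
We can now prove the main result.

\begin{theorem}\label{main}
Let $\C$ be a well-powered finitely complete category with joins. Consider the following conditions:
\begin{enumerate}
\item[(i)] $\C$ is an algebraic logos;
\item[(ii)] all change-of-base functors of the fibration of points have cores;
\item[(iii)] all fibres $\Pt_X(\C)$ have split extension cores;
\item[(iv)] $\C$ has split extension cores;
\item[(v)] $\C$ has action cores;
\item[(vi)] all functors $B\flat(-)$ preserve covers.
\end{enumerate}
Then:
\begin{enumerate}
\item {\rm (i)} and {\rm (ii)} are equivalent if $\C$ has images or is Mal'tsev;
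\item {\rm (i)--(iii)} are equivalent if $\C$ is unital, or if $\C$ is a regular Mal'tsev category in which each object is well-supported or strict initial;
\item {\rm (i)--(iv)} are equivalent if $\C$ is subtractive;
\item {\rm (i)--(vi)} are equivalent if $\C$ is homological with binary sums.
\end{enumerate}
In the unital and subtractive cases, the equivalent conditions imply that $\C$ is protomodular.
\end{theorem}
\begin{proof}
Condition (ii) always implies (i), by Lemma~\ref{formal}, and (iii), by Remark~\ref{fibres}. When $\C$ is pointed, (iii) implies (iv), since $\Pt_0(\C)\cong\C$.

For (1), by Lemma~\ref{formal} it suffices that the fibres have images. This is so if $\C$ has them. If $\C$ is Mal'tsev, then the fibres are pointed Mal'tsev categories with joins, and Lemma~\ref{images} applies.

For (3), Lemma~\ref{images} and (1) show that (i) implies (ii). Proposition~\ref{subtractive} shows that (iv) implies (i) and protomodularity.

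For (2), suppose first that $\C$ is unital. Diagonals are split monomorphisms, so each of (i)--(iii) implies the hypothesis of Proposition~\ref{unital}. Then $\C$ is subtractive and (3) applies. In the Mal'tsev case, combine (1) with Proposition~\ref{maltsev}.

Finally, (4) follows from (3) and Proposition~\ref{actions}.
\end{proof}

\begin{remark}
Parts (3) and (4) contain Theorems~4.3(2) and~7.1 of~\cite{AL}. In the latter, the functors $B\flat(-)$ are called geometric. We read this as (vi), in agreement with~\cite[Theorem~5.3]{AL}, because already for groups they do not preserve products.
\end{remark}

\begin{corollary}
A Mal'tsev quasi-variety is an algebraic logos if and only if all its fibres have split extension cores.
\end{corollary}
\begin{proof}
A non-empty algebra is well-supported, and an empty one is strict initial.
\end{proof}

Sometimes one fibre is enough. The next result applies to the \emph{ideally exact} categories of~\cite{GJ} which are well-powered with joins, such as rings with unit.

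\begin{corollary}
Let $\C$ be a well-powered regular protomodular category with joins and a well-supported initial object $0$. Then $\C$ is an algebraic logos if and only if $(\C\downarrow0)\cong\Pt_0(\C)$ has split extension cores.
\end{corollary}
\begin{proof}
Use Theorem~\ref{main}(1) in one direction, and Propositions~\ref{maltsev} and~\ref{kernels} in the other.
\end{proof}

\begin{example}
\emph{In {\rm (3)}, ``subtractive'' cannot be replaced by ``unital''.} The category of commutative monoids is unital and not protomodular, so it fails (i)--(iii). Given a point $(A,p,s)$ and a submonoid $S$ of its kernel, put
\[
C=\{a\in A\mid\text{if $p(a)$ is invertible, then $a+s(-p(a))\in S$}\}.
\]
This is a subpoint, since the summands of an invertible element are invertible. Its kernel is $S$. A morphism of points $g$ with $\Ker(g)\in S$ lands in $C$, because it commutes with $a\mapsto a+s(-p(a))$. So (iv) holds.
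\end{example}

\begin{example}
\emph{In {\rm (2)}, the unital or Mal'tsev condition cannot be omitted.} Consider the pointed variety of sets $A$ with an idempotent map $e$ and a group structure on $eA$. A family $(A_i\to A)_i$ is a cover when the images of the $eA_i$ generate $eA$ and each element outside $eA$ comes from some $A_i$. For points, both properties survive pulling back along a monomorphism, the first because $\Gp$ is an algebraic logos~\cite{AL}. So (iii) holds by Lemma~\ref{formal} and Remark~\ref{fibres}. Now let $X=\{1,x\}$ with $ex=1$. The two axes cover the group $\Z^2$, but their products with $X$ do not cover $X\times\Z^2$, as they miss $(x,(1,1))$. So (i) fails.
\end{example}

\begin{example}
\emph{In {\rm (2)}, the condition on supports cannot be omitted.} To the disjoint union of the categories of abelian groups and of non-unital rings, adjoin as arrows the additive maps from groups to rings. A finite limit is computed in abelian groups if the diagram involves a group, and in rings otherwise. The regular epimorphisms are the surjections within either part. This category is regular, protomodular and well-powered with joins. Each fibre is a fibre of one of the two parts, which are algebraic logoi~\cite{AL}, so (iii) holds. But change of base along the arrow from the zero group to the zero ring is the forgetful functor from rings to abelian groups, which does not preserve joins.
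\end{example}

\begin{example}
\emph{In {\rm (4)}, protomodularity cannot be weakened to the Mal'tsev condition.} For $a\in\{0,1,2\}$ write $\bar a=\min(a,1)$. Equip this set with all finitary operations $f$ such that $f(0)=0$ and $\overline{f(a)}$ depends only on the tuple $\bar a$. The variety it generates is pointed. It has a Mal'tsev term $m$: put $m(x,y,z)=\bar x+\bar y+\bar z\bmod2$ wherever the Mal'tsev identities leave a choice. It is not protomodular, since the quotient identifying $1$ and $2$ has zero kernel. So (iv) fails.

Let $t(x,z)$ be a term in tuples of variables with $t(0,z)=0$. Let $u(x,z)$ list all $x_a$ and all products $\bar x_az_c$. Unless $x=0$, the value of $u$ determines $(x,z)$. So $u$ determines $t$, and likewise $\bar u$ determines $\bar t$. Define $r(v)=t(x,z)$ if $v=u(x,z)$; failing that, $r(v)=\overline{t(x,z)}$ if $\bar v=\overline{u(x,z)}$; and $r(v)=0$ otherwise. Then $r$ is one of our operations and $t=r(u)$.

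If the $X_i$ cover $X$, then any element of $B\flat X$ is $f(x,b)$ with entries of $x$ coming from the $X_i$, entries of $b$ in $B$, and $f(0,b)=0$. It equals $t(x,b)=r(u(x,b))$ for $t=m(f(x,z),f(0,z),0)$. Each entry of $u(x,b)$ comes from some $B\flat X_i$. So (vi) holds, and (v) follows by Proposition~\ref{actions}.
\end{example}

\section{The size of covers; normal cores and normalisers}\label{S:size}
If $\C$ is not an algebraic logos, its \defn{threshold} is the least cardinality of a cover which some change-of-base functor fails to preserve. The second part of the next result adapts the argument of~\cite[Proposition~2.5]{AL}.

\begin{proposition}\label{threshold}
Let $\C$ have threshold $\kappa$.
\begin{enumerate}
\item If $\C$ is regular with joins, then $\kappa$ is $2$ or an infinite regular cardinal.
\item If $\C$ is locally $\lambda$-presentable, then $\kappa<\lambda$.
\end{enumerate}
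\end{proposition}
\begin{proof}
Let $(u_i)_{i\in I}$ be a cover of size $\kappa$ of a point $A$ which $f^*$ does not preserve. For $J\subseteq I$, let $A_J$ be the least subpoint containing the $u_i$ with $i\in J$. When $|J|<\kappa$, the corresponding $f^*(u_i)$ cover $f^*(A_J)$.

(1) The empty family covers only the zero point, and regular epimorphisms are stable, so $\kappa\geq2$. If $\kappa$ is singular, or finite and greater than $2$, split $I$ into fewer than $\kappa$ parts $J$ of size less than $\kappa$. Then the $f^*(A_J)$ cover $f^*(A)$, a contradiction.

(2) Here $\C$ is complete and well-powered, and $\lambda$-directed colimits commute with finite limits~\cite[Chapter~1]{AR}. So the colimit of the $A_J$ with $|J|<\lambda$ is a subpoint of $A$, hence is $A$, and $f^*(A)$ is the colimit of the $f^*(A_J)$. These therefore cover $f^*(A)$, which is a contradiction if $\lambda\leq\kappa$.
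\end{proof}

We shall realise every value allowed by (1). As in the theory of semi-primal algebras~\cite{FP}, we equip a set with all operations preserving some given structure, so that terms can be constructed by prescribing their values.

\subsection{The varieties \texorpdfstring{$\V_\kappa$}{V}.}
Let $\kappa$ be $2$ or an infinite regular cardinal, and put $\lambda=\aleph_0$ or $\lambda=\kappa^+$, respectively. In this section, tuples and arities have size less than $\lambda$.

Let $K$ be the $\F$-vector space with basis $\{e\}\cup\{e_i\mid i<\kappa\}$, and let $S$ be the span of the $e_i$. Let $K_i$ be spanned by $e_i$ if $\kappa=2$, and by $\{e_j\mid j\leq i\}$ otherwise. No $K_i$ contains $S$, but any family of fewer than $\kappa$ of the $K_i$ lies in a single $K_i$.

Put $A=K\times\F$, and write $a=(a',a'')$ for its elements and for tuples of them. We call the subgroups
\[
0,\qquad 0\times\F,\qquad S\times0,\qquad K\times0,\qquad A_i=K_i\times\F\quad(i<\kappa)
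\]
\defn{distinguished}. An operation $f$ on $A$ is \defn{admissible} when it preserves each distinguished subgroup and $f(a)''$ depends only on $a''$. Admissible operations include the projections and the group operations, and are closed under composition.

Let $\V_\kappa$ be the variety with these operations, defined by all identities true in $A$. It is monadic over sets and locally $\lambda$-presentable, hence exact, cocomplete and well-powered. It is pointed, and its forgetful functor to abelian groups is conservative and left exact. So $\V_\kappa$ is semi-abelian.

As in the theory of ideal terms (see~\cite{JMU}), call an admissible operation $t(x;z)$ in tuples $x=(x_a)_a$ and $z=(z_c)_c$ \defn{ideal} when $t(0;z)=0$. The normal closure of a subset $P$ of an algebra $X$ consists of the values $t(n;y)$ with $t$ ideal, $n$ in $P$ and $y$ in $X$. Indeed, any kernel containing $P$ contains these values. Moreover, the set of these values is closed under all ideal operations, in particular under sums and under $f(x+z)-f(z)$, so its cosets form a congruence.

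We need three kinds of ideal operation. For single variables $x$ and $z$, put
\[
\alpha(x;z)=\begin{cases}(z',0)&\text{if $x\neq0$,}\\0&\text{if $x=0$,}\end{cases}\qquad\qquad\beta(x;z)=z''x.
\]
For tuples $x$ and $z$, put
\[
\omega(x;z)=\begin{cases}(e,0)&\text{if $x\neq0$, $z''\neq0$ and no $A_i$ contains all entries of $x$ and $z$,}\\0&\text{otherwise.}\end{cases}
\]
The operations $\alpha$ and $\beta$ are admissible by inspection. So is $\omega$, because its second component is zero and it vanishes on all tuples from a distinguished subgroup.

\begin{lemma}\label{interpolation}
Let $t(x;z)$ be ideal. Let $u(x,z)$ be a tuple of admissible operations which includes all $x_a$, $\alpha(x_a;z_c)$ and $\beta(x_a;z_c)$. Suppose that the following holds in $A$:
\begin{itemize}
\item[$(*)$] if $x\neq0$, $z''\neq0$ and all entries of $u(x,z)$ lie in $S\times0$, then some $A_i$ contains all entries of $x$ and $z$.
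\end{itemize}
Then $t=r(u)$ for some admissible operation $r$.
\end{lemma}
\begin{proof}
Let $d=(x,z)$ be a tuple in $A$. We make three observations.

(a) \emph{$u(d)$ determines $t(d)$.} It determines $x$, and $t(d)=0$ if $x=0$. If some $x_a\neq0$, then $\alpha(x_a;z_c)$ and $\beta(x_a;z_c)$ determine $z_c'$ and $z_c''$, so $u(d)$ determines $d$.

(b) \emph{$u(d)''$ determines $t(d)''$, and $t(d)''=0$ when $u(d)''=0$.} It determines $x''$. If $x''=0$, then $t(d)''=t(0;z)''=0$. If some $x_a''=1$, then $\beta(x_a;z_c)''=z_c''$, so $u(d)''$ determines $d''$.

(c) \emph{If $u(d)$ lies in a distinguished subgroup $U$, then $t(d)\in U$.} We may assume $x\neq0$. Then $U$ contains all $x_a$ and all $(z_c',0)$. If $z''=0$ or $(0,1)\in U$, then $d$ lies in $U$ and we are done. Otherwise $z''\neq0$ and $U$ is $K\times0$ or $S\times0$. By (b) we have $t(d)\in K\times0$, which settles the first case. In the second, $(*)$ gives $t(d)\in A_i\cap(K\times0)\subseteq S\times0$.

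By (a) and (b) we may define an operation $r$ by
\[
r(v)'=\begin{cases}t(d)'&\text{if $v=u(d)$ for some $d$,}\\0&\text{otherwise,}\end{cases}\qquad
r(v)''=\begin{cases}t(d)''&\text{if $v''=u(d)''$ for some $d$,}\\0&\text{otherwise.}\end{cases}
\]
Then $t=r(u)$, and $r(v)''$ depends only on $v''$. Let $v$ lie in a distinguished subgroup $U'\times U''$. Then $r(v)'\in U'$ by (c), and if $U''=0$ then $r(v)''=0$ by (b). So $r$ is admissible.
\end{proof}

In a semi-abelian category, the \defn{normaliser} of $N\leq X$ is the largest subobject of $X$ in which $N$ is normal. Bourn and Gray~\cite{BG} proved that a semi-abelian category with normalisers is action accessible, and is \defn{fibrewise algebraically cartesian closed}: change of base along any split epimorphism has a right adjoint.

\begin{theorem}\label{hierarchy}
The semi-abelian category $\V_\kappa$ has threshold $\kappa$, so it does not have split extension cores. It has normal cores and normalisers, so it is action accessible and fibrewise algebraically cartesian closed.
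\end{theorem}
\begin{proof}
\emph{A cover of size $\kappa$ is not preserved.} The map $a\mapsto(0,a'')$ is a homomorphism, which makes $A$ a point over $0\times\F$ with kernel $K\times0$. The subpoints $A_i$ cover $A$, because their join contains $S\times\F$ and
\[
\omega\bigl((e_i,0)_{i<\kappa};(0,1)\bigr)=(e,0).
\]
Their kernels all lie in the proper subalgebra $S\times0$ of $K\times0$.

\emph{Smaller covers are preserved.} Since kernel functors reflect covers (Proposition~\ref{kernels}), it suffices to treat kernel functors. Taking images, consider a point $X$ over $B$ covered by subpoints with kernels $N_j$, where $j\in J$ and $0<|J|<\kappa$. Then $X$ is generated by $B$ and the $N_j$. So an element of the kernel of $X$ is $f(n,b)$, where $f$ is admissible, $b$ is a tuple in $B$, and $n=(n^j)_j$ with $n^j$ a tuple in $N_j$. Projecting to $B$ gives $f(0,b)=0$. Hence the element is $t(n;b)$ for the ideal operation $t(x;z)=f(x,z)-f(0,z)$.

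Let $u$ consist of the operations required in Lemma~\ref{interpolation} and the $\omega(x^j;z)$ for $j\in J$. Under the premises of $(*)$ these last operations all vanish, since $e\notin S$. So for each $j$ with $x^j\neq0$, some $A_{i(j)}$ contains $x^j$ and $z$. There is at least one such $j$ and there are fewer than $\kappa$, so a single $A_i$ contains $x$ and $z$. Thus $t=r(u)$. Each entry of $u$ is an ideal operation in a single block $x^j$ with parameters $z$, so its value at $(n,b)$ lies in $N_j$. Hence $t(n;b)\in\bigvee_jN_j$.

\emph{Normal cores.} Let $(N_j)_j$ be any set of normal subalgebras of $X$. An element of the normal closure of their union is $t(n;y)$, where $t$ is ideal and each $n_a$ lies in some $N_j$. This time, add the operations $\alpha(x_a;\omega(x;z))$ to those required in Lemma~\ref{interpolation}. When $x_a\neq0$ such an operation takes the value $\omega(x;z)$, so $(*)$ holds. Each entry of $u$ vanishes whenever one particular variable $x_a$ does, so its value at $(n,y)$ lies in some $N_j$. Hence $\bigvee_jN_j$ is normal. In particular, each subalgebra of $X$ contains a largest normal subalgebra of $X$.

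\emph{Normalisers.} Given $N\leq X$, let $M$ be the set of all $y\in X$ such that $v(n;y)\in N$ for every ideal operation $v$ with a single parameter and every tuple $n$ in $N$. It contains each subalgebra in which $N$ is normal, including $N$ itself.

Let $t(x;z)$ be ideal. For each parameter $z_h$, add the operation
\[
\omega\bigl(x,(\alpha(x_a;z_c))_{a,c}\,;\,z_h\bigr)
\]
to those required in Lemma~\ref{interpolation}. Under the premises of $(*)$, choose $h$ with $z_h''=1$. The corresponding operation vanishes, so some $A_i$ contains $x$ and all $(z_c',0)$, and therefore all $z_c$. So $t=r(u)$. For tuples $n$ in $N$ and $y$ in $M$, every entry of $u(n,y)$ lies in $N$, by at most two applications of the definition of $M$. Hence $t(n;y)\in N$.

Substituting admissible operations for the parameters of an ideal operation gives an ideal operation. So the same conclusion holds for tuples $y$ in the subalgebra generated by $M$. Thus $N$ is normal in that subalgebra, which is its normaliser.
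\end{proof}

\begin{corollary}
The finitary semi-abelian variety $\V_2$, generated by an algebra with $16$ elements, is fibrewise algebraically cartesian closed and action accessible, but not algebraically coherent.\qed
\end{corollary}

\begin{corollary}
The locally presentable semi-abelian category $\V_{\aleph_0}$ is algebraically coherent and fibrewise algebraically cartesian closed, and has normal cores and normalisers. It satisfies none of the conditions of Theorem~\ref{main}.\qed
\end{corollary}

\section{Topological algebras}\label{S:top}
Let $\V$ be a finitary semi-abelian variety. The categories $\Top(\V)$ and $\Haus(\V)$ of topological and Hausdorff $\V$-algebras are complete and homological~\cite{BC}. They are well-powered, since a subobject is a subalgebra with a compatible topology at least as fine as the induced one.

We use two known facts. An object $X$ of $\V$ is abelian if and only if the diagonal is normal in $X\times X$~\cite{B00}. A subalgebra $H\leq G$ is normal if and only if $t(h;g)\in H$ for all terms $t$ with $t(0;z)=0$ and all tuples $h$ in $H$ and $g$ in $G$~\cite{JMU}.

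\begin{theorem}\label{top}
Let $\C$ be $\Top(\V)$ or $\Haus(\V)$. Then $\C$ is an algebraic logos if and only if $\V$ is an abelian category. In particular, neither topological groups nor Hausdorff groups form an algebraic logos.
\end{theorem}
\begin{proof}
If $\V$ is abelian, then $\C$ is additive and its change-of-base functors are equivalences. Otherwise $\V$ contains a non-normal subalgebra $H\leq G$. Choose a term $t$ with $t(0;z)=0$ and tuples $h\in H^k$, $g\in G^l$ such that $t(h;g)\notin H$. By Theorem~\ref{main} it suffices to find a subobject without a split extension core. All spaces we construct will be Hausdorff.

Give $G$ the discrete topology and form the restricted power
\[
Y=\{y\in G^{\N}\mid y_j\in H\text{ for almost all $j$}\}.
\]
It is the increasing union of the subalgebras $G^m\times H\times H\times\cdots$, which we declare open, each with its product topology. This makes $Y$ a topological algebra in which $V=H^{\N}$ is open. Write $\delta_j\colon G\to Y$ for the inclusion of the $j$th coordinate. For $a\in H$, the sequence $(\delta_j(a))_j$ converges to $0$.

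Let $B$ be $Y^{\N}$ with the product topology, and let $S\leq B$ be the same algebra with the box topology. The coordinate inclusions $\iota_n\colon Y\to S$ are continuous. The point $(B\times B,\pi_2,\langle1,1\rangle)$ has kernel $B$. Suppose that $S$ has a core $C\leq B\times B$, with kernel $X\leq S$. In $C$ we have $t((x,0);(z,z))=(t(x;z),0)$. So
\[
X^k\times B^l\to X\to S\colon\quad(x,z)\mapsto t(x;z)
\]
is continuous. Since $V^{\N}$ is open in $S$, there are neighbourhoods $W$ of $0$ in $X$ and $O$ of $0$ in $B$ such that $t(W^k;O^l)\subseteq V^{\N}$.

As $B$ has the product topology, $\iota_n(Y)\subseteq O$ for some $n$. The subpoint
\[
\{(b,b')\in B\times B\mid b_m=b'_m\text{ for all $m\neq n$}\},
\]
with the induced topology, has kernel $\iota_n\colon Y\to B$, which factors through $S$. So this subpoint lies in $C$, and $\iota_n\colon Y\to X$ is continuous. Hence $\iota_n\delta_j(h)\in W^k$ for large $j$. It follows that
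\[
\iota_n\delta_j(t(h;g))=t\bigl(\iota_n\delta_j(h);\iota_n\delta_j(g)\bigr)\in V^{\N},
\]
which contradicts $t(h;g)\notin H$.
\end{proof}

\section{Internal groups in a coherent category}\label{S:int}
Internal groups in a geometric category form an algebraic logos~\cite[Theorem~9.7]{AL}. We show that the finitary counterpart fails. The proof rests on the standard fact that homomorphisms preserve positive existential formulas.

\begin{theorem}\label{coherent}
There is a small coherent category $\E$ such that $\Gp(\E)$ is not algebraically coherent.
\end{theorem}
\begin{proof}
Let $V$ be an infinite-dimensional $\F$-vector space. Let $G$ be the set $V\times V\times(V\otimes V)$ with the group law
\[
(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+u\otimes v').
\]
The commutator of $(u,0,0)$ and $(0,v,0)$ is $(0,0,u\otimes v)$, so the subgroups $S=V\times0\times0$ and $T=0\times V\times0$ generate $G$. Let $D=W\rtimes B$, where $B$ has order $2$ and exchanges the two generators $w$ and $w'$ of a Klein four-group $W$. Then $D$ is generated by $w$ and $B$.

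We view $A=G\times D$ as a structure in the language of groups, with unary predicates for the five subgroups
\[
S,\qquad T,\qquad B,\qquad H=G\times\langle w\rangle,\qquad X=G\times W.
\]
Call a subset of a finite power of $A$ \emph{definable} when it is defined by a positive existential formula without parameters. Definable sets and functions with definable graphs form a category $\E$. It is equivalent to the syntactic category of the coherent theory of $A$, so it is coherent~\cite[Section~D1.4]{El}. Its finite limits are computed as for sets, and its subobjects are the definable subsets. So $A$ is an internal group whose subobjects in $\Gp(\E)$ are its definable subgroups.

The projection $A\to B$ has the definable graph $\{(a,b)\mid b\in B,\ ab^{-1}\in X\}$. It makes $A$ a point over $B$ with kernel $X$. The subgroups $S\times B$ and $T\times B$ are definable subpoints. Their kernels $S$ and $T$ do not cover $X$, as both lie in $H$. It remains to show that these subpoints cover $A$.

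Let $U$ be a definable subgroup containing $S$, $T$ and $B$; then $G\subseteq U$. Say $U$ is defined by $\exists y_1\dots\exists y_n\,\psi(x,y_1,\dots,y_n)$, with $\psi$ positive and quantifier-free. Choose a tensor $z_0\in V\otimes V$ of rank greater than $n$, and choose witnesses
\[
y_i=((u_i,v_i,z_i),d_i)\qquad(1\leq i\leq n)
\]
for the element $g=((0,0,z_0),1)$ of $U$. Let $V_0$ be the span of the $u_i$. Elements of $V_0\otimes V$ have rank at most $n$, so there is a linear form $\ell$ on $V\otimes V$ with $\ell(V_0\otimes V)=0$ and $\ell(z_0)=1$.

The subgroup $A_0=(V_0\times V\times(V\otimes V))\times D$ contains $g$ and all $y_i$, and
\[
\varphi\colon A_0\to A\colon\quad((u,v,z),d)\mapsto w^{\ell(z)}
\]
is a group homomorphism. It sends $S\cap A_0$, $T$ and $B$ to $1$, and its image lies in $H\subseteq X$. So it preserves all five predicates, and hence preserves $\psi$. Therefore the $\varphi(y_i)$ witness that $w=\varphi(g)$ belongs to $U$. Now $U$ contains $G$, $B$ and $w$, so $U=A$.
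\end{proof}

\end{document}
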